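\documentclass[12pt,a4paper]{amsart}

\usepackage{amsfonts, amsmath, amssymb, amsthm, hyperref}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\triv}{\underline{\mathbb R}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\pr}{pr}

\begin{document}

\title[Regular embeddings and one characteristic number]{Lower bounds for regular embeddings from one characteristic number}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We give a short proof of Karasev's lower bound on the dimension of a $k$-regular embedding of $\R^n$, which contains the theorems of Cohen--Handel and Chisholm. The proof follows a single characteristic number through a doubling construction, and does not require the cohomology ring of any configuration space or wreath product.

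The same number gives a bound for arbitrary manifolds. It extends Karasev's bound in terms of dual Stiefel--Whitney classes and proves an inequality stated by Handel.
\end{abstract}

\maketitle

\section{Introduction}

A continuous map $f:M\to\R^m$ is \emph{(linearly) $k$-regular} if it sends every set of $k$ points to $k$ linearly independent vectors. The problem, which goes back to Borsuk~\cite{bors} and is motivated by Chebyshev approximation, is to bound $m$ from below in terms of $M$ and $k$. If affine independence is required instead, one applies the bounds to the map $(1,f)$ and loses $1$.

Write $\alpha_2(k)$ for the number of ones in the binary expansion of $k$. The following was proved in~\cite{coha} for the plane and in~\cite{chis} in general.

\begin{thm*}[Chisholm, 1979]
When $n$ is a power of two, every $k$-regular map $\R^n\to\R^m$ satisfies
$$
m\ge n(k-\alpha_2(k))+\alpha_2(k).
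$$
\end{thm*}

The main result of~\cite{kar}, Theorem~9.5 with its Corollary~9.6, extends this to all $n$. We state it with the help of a recursion; Remark~\ref{dictionary} compares it with the original wording.

\begin{defn}
\label{mu-defn}
For $n\ge1$ and $q$ a power of two, define $\mu(q,n)$ by
$$
\mu(1,n)=1,\qquad \mu(2q,n)=2\mu(q,n)+r,
$$
where $r$ is the largest integer in $[0,n-1]$ for which $\binom{\mu(q,n)-1+r}{r}$ is odd.
\end{defn}

\begin{thm*}[Karasev, 2010]
Let $k=q_1+\dots+q_s$ be a sum of powers of two. Every $k$-regular map $\R^n\to\R^m$ satisfies
$$
m\ge \mu(q_1,n)+\dots+\mu(q_s,n).
$$
\end{thm*}

The proof occupies Sections~6--9 of~\cite{kar}. It finds the cohomology ring of an external square by a spectral sequence. It then describes the cohomology of the Sylow $2$-subgroups of symmetric groups, and a subquotient of the cohomology of the configuration manifolds of Hung~\cite{hung}. Finally it computes all Stiefel--Whitney classes of an external square, and inverts the total class using a nilpotence bound. Later, Chisholm's inequality was claimed for every $n$ in~\cite{blz}, but that argument relied on an incorrect statement of~\cite{hung}. The error is explained in the monograph~\cite{bcclz}, where corrected bounds are obtained after a detailed study of the cohomology rings of the same manifolds.

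In Sections~\ref{fam-sec}--\ref{Rn-sec} we prove Karasev's theorem, together with its cohomological form, without any of these computations. They are replaced by Lemma~\ref{square}. Its point is that a bundle over an $i$-dimensional manifold has a complement of rank $i$, and for such a complement the Whitney formula for the external square has only one term of top degree.

The cycles we use are known. They lie in the manifolds of~\cite{hung,kar} and represent iterated Dyer--Lashof operations, and Chisholm already evaluated a dual Stiefel--Whitney class on a cycle of this kind. The identity in Lemma~\ref{square} can also be extracted from the general formula of~\cite[Lemma~6.7]{kar}; see~\cite{koch,bcclz} for related calculations. Our contribution is its direct proof and the observation that nothing else is needed.

The rest of the paper treats other manifolds, and is not used in the case of $\R^n$. The starting point here is the following statement from~\cite{han}.

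\begin{thm*}[Handel, 1996]
Let $M$ be a smooth $n$-manifold with $\bar w_d(M)\ne0$, and let $k$ be even. Every $k$-regular map $M\to\R^m$ satisfies
$$
m\ge\frac k2(n+d+1),
$$
with strict inequality when $M$ is closed.
\end{thm*}

Karasev found a gap in Handel's proof: different pairs of points may collide. He proposed a repair in~\cite[Theorem~4.4]{kar}, with both bounds increased by $1$. That version is false, as Ren observed in~\cite{ren}; see Remark~\ref{false}. In Section~\ref{mfd-sec} we obtain a bound, Theorem~\ref{mfd}, which contains Handel's original statement and strengthens the bound for manifolds in~\cite[Theorem~11.4]{kar}. We do not know of an earlier complete proof of Handel's statement. The lemmas behind Theorem~\ref{mfd} are proved in Sections~\ref{transfer-sec} and~\ref{union-sec}.

\section{Families of configurations}
\label{fam-sec}

Manifolds are smooth and have no boundary. Cohomology has coefficients in $\mathbb F_2$, and we use the basic properties of Stiefel--Whitney classes from~\cite{ms}. We write $\bar w=w^{-1}$ for the total dual class and $\triv^a$ for the trivial bundle of rank $a$. Obvious pullbacks are omitted from the notation. If $\theta$ is a possibly inhomogeneous class on a closed manifold $X$, then $\theta[X]\in\mathbb F_2$ is the value of its component of degree $\dim X$ on the fundamental class.

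Let $B_k(M)$ be the space of $k$-element subsets of $M$. It carries a vector bundle $\nu$ of rank $k$, whose fiber over $x$ consists of the formal sums $\sum_{p\in x}t_p[p]$ with real $t_p$. We have $\nu=\alpha\oplus\triv$, where the subbundle $\alpha$ is given by $\sum t_p=0$.

\begin{defn}
A \emph{$k$-family} in $M$ is a closed manifold $X$ with a continuous map $X\to B_k(M)$. We use one letter for a point of $X$ and for the corresponding subset of $M$, and write $\nu_X,\alpha_X$ for the induced bundles. The \emph{weight} of the family is $k+\dim X$. The family is \emph{essential} if $\bar w(\nu_X)[X]=1$.
\end{defn}

In these terms the criterion of Cohen and Handel~\cite{coha} reads as follows.

\begin{lem}
\label{criterion}
If $M$ has an essential $k$-family of weight $a$ and $f:M\to\R^m$ is $k$-regular, then $m\ge a$.
\end{lem}

\begin{proof}
The map $\sum t_p[p]\mapsto\sum t_pf(p)$ embeds $\nu_X$ in $\triv^m$. The orthogonal complement has rank $m-k$, and its Stiefel--Whitney class of degree $\dim X$ is nonzero. Hence $m-k\ge\dim X$.
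\end{proof}

\section{External squares of vector bundles}
\label{square-sec}

\begin{defn}
For a vector bundle $\xi$ over a closed manifold $X$ and an integer $r\ge0$, put
$$
\Gamma_rX=(X\times X\times S^r)/\mathbb Z_2,\qquad \Gamma_r\xi=(\xi\times\xi\times S^r)/\mathbb Z_2,
$$
where the involution is $(x,x',u)\mapsto(x',x,-u)$.
\end{defn}

The closed manifold $\Gamma_rX$ fibers over $\R P^r$ with fiber $X\times X$, and $\Gamma_r\xi$ is a vector bundle over it that restricts to $\xi\times\xi$ on a fiber. Directly from the definition,
\begin{equation}
\label{additive}
\Gamma_r(\xi\oplus\eta)=\Gamma_r\xi\oplus\Gamma_r\eta,\qquad \Gamma_r\triv=\triv\oplus\gamma,
\end{equation}
where $\gamma$ is the tautological line bundle of $\R P^r$.

\begin{lem}
\label{square}
Let $\xi$ have positive rank, and put $a=\rk\xi+\dim X$. Then
$$
\bar w(\Gamma_r\xi)[\Gamma_rX]=\binom{a-1+r}{r}\,\bar w(\xi)[X].
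$$
\end{lem}

\begin{proof}
Let $i=\dim X$. The non-injective linear maps $\R^{a-i}\to\R^a$ form a set of codimension $i+1$, so a generic bundle map $\xi\to\triv^a$ is injective on all fibers. Thus $\xi\oplus\eta=\triv^a$ for a bundle $\eta$ of rank $i$. With $c=w_1(\gamma)$, formula~\eqref{additive} gives
$$
\bar w(\Gamma_r\xi)=w(\Gamma_r\eta)\,(1+c)^{-a}.
$$
The first factor vanishes above degree $2i=\rk\Gamma_r\eta$, and the second vanishes above degree $r$. So the component of degree $2i+r=\dim\Gamma_rX$ is the single term
$$
\binom{a-1+r}{r}\,w_{2i}(\Gamma_r\eta)\,c^r.
$$
The class $c^r$ is Poincar\'e dual to a fiber $X\times X$. Therefore
$$
\bigl(w_{2i}(\Gamma_r\eta)\,c^r\bigr)[\Gamma_rX]=w_{2i}(\eta\times\eta)[X\times X]=\bigl(w_i(\eta)[X]\bigr)^2=\bar w(\xi)[X],
$$
as required.
\end{proof}

\section{Regular embeddings of $\R^n$}
\label{Rn-sec}

\begin{defn}
For $q$ a power of two, define a $q$-family $P_q$ in $\R^n$ as follows. The family $P_1$ is the single set $\{0\}$. The family $P_{2q}$ is the manifold $\Gamma_{n-1}P_q$ with the map
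$$
(x,x',u)\longmapsto\left(u+\tfrac13x\right)\cup\left(-u+\tfrac13x'\right).
$$
\end{defn}

By induction all these sets lie in the ball of radius $2$ about the origin. Hence the two parts of the union are disjoint, and $\nu_{P_{2q}}=\Gamma_{n-1}\nu_{P_q}$.

\begin{thm}
\label{main}
Some closed submanifold $X_q\subset P_q$ is an essential $q$-family of weight $\mu(q,n)$. In particular,
$$
\bar w_{\mu(q,n)-q}(\alpha)\ne0\quad\text{in } H^*(P_q).
$$
\end{thm}

\begin{proof}
Take $X_1=P_1$. Given $X_q$, let $r$ be as in Definition~\ref{mu-defn}, and use the inclusion $S^r\subset S^{n-1}$ to put $X_{2q}=\Gamma_rX_q\subset P_{2q}$. This family has weight $2\mu(q,n)+r=\mu(2q,n)$. It is essential by Lemma~\ref{square} with $\xi=\nu_{X_q}$ and $a=\mu(q,n)$. The last assertion follows from $\bar w(\alpha)=\bar w(\nu)$.
\end{proof}

\begin{cor}
\label{main-cor}
If $k=q_1+\dots+q_s$ is a sum of powers of two and $f:\R^n\to\R^m$ is $k$-regular, then $m\ge\sum_i\mu(q_i,n)$.
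\end{cor}

\begin{proof}
Translate the families $X_{q_1},\dots,X_{q_s}$ into disjoint balls. Taking unions turns their product into a $k$-family of weight $\sum_i\mu(q_i,n)$. Its bundle $\nu$ is the product of the bundles of the factors, so it is essential. Apply Lemma~\ref{criterion}.
\end{proof}

This finishes the proof of Karasev's theorem.

\begin{rem}
\label{dictionary}
Let $k_j$ be the value of $r$ used in passing from $q=2^{j-1}$ to $q=2^j$. The recursion gives
$$
\mu(2^j,n)-1=(k_j+1)+2(k_{j-1}+1)+\dots+2^{j-1}(k_1+1).
$$
By Lucas' theorem, $\binom{b+r}{r}$ is odd exactly when $b$ and $r$ have no binary digit $1$ in common. So $k_1=n-1$, and $k_{j+1}$ is the largest integer up to $n-1$ that shares no digit $1$ with the displayed sum. These are the numbers $k_j$ of~\cite[Theorem~9.5]{kar}, and for $q=2^l$ we have
$$
\mu(q,n)-q=\sum_{j=1}^l2^{l-j}k_j.
$$
Our $P_q$ is the manifold $\mathring P_q(\R^n)$ of that paper. Thus Theorem~\ref{main} and Corollary~\ref{main-cor} give exactly its Theorem~9.5 and Corollary~9.6.

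For example, $\mu(2,n)=n+1$ and $\mu(4,n)=n+1+2^t$, where $2^t$ is the least power of two exceeding $n$. The latter gives~\cite[Corollary~9.4]{kar}. If $n$ is a power of two, then $n-1$ shares no digit $1$ with any multiple of $n$, and by induction
\begin{equation}
\label{pow2}
\mu(q,n)=n(q-1)+1.
\end{equation}
With the binary expansion of $k$, this is Chisholm's theorem.
\end{rem}

\section{Regular embeddings of manifolds}
\label{mfd-sec}

From now on $M$ is a connected manifold of dimension $n\ge1$ with a complete Riemannian metric; for a disconnected manifold one passes to a component. Let $\tau$ be its tangent bundle, and let $d$ be the largest degree in which $\bar w_d=\bar w_d(\tau)$ is nonzero.

\begin{defn}
For a $q$-family $Y$ in $M$, let $\hat Y=\{(y,p):y\in Y,\ p\in y\}$. This is a $q$-sheeted covering of $Y$, with the map $g_Y:\hat Y\to M$, $(y,p)\mapsto p$. Call $Y$ \emph{centered} if $g_Y$ is homotopic to a map that factors through the covering $\hat Y\to Y$.
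\end{defn}

The first lemma moves families from $\R^{n+d}$ to $M$.

\begin{lem}
\label{transfer}
Suppose that $\bar w_d^{\,q-1}\ne0$ and that $\R^{n+d}$ has an essential $q$-family of weight $a$. Then for every $\delta>0$ there is a centered essential $q$-family of weight $a$ in $M$, all of whose sets have diameter less than $\delta$.
\end{lem}

The second lemma takes the place of the disjoint balls in Corollary~\ref{main-cor}.

\begin{lem}
\label{union}
Let $X$ be an essential $k$-family in $M$, and let $Y$ be a centered essential $q$-family in $M$ with $q$ even. Suppose that $|x\cap y|\le1$ for all $x\in X$, $y\in Y$. Then $M$ has an essential $(k+q)$-family whose weight is the sum of the weights of $X$ and $Y$.
\end{lem}

The third lemma is a form of a result of Wu~\cite{wu}. It will follow from the same construction as Lemma~\ref{union}.

\begin{lem}
\label{closed}
If $M$ is closed, it has an essential $2$-family of weight $n+d+2$.
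\end{lem}

We first derive the bounds, and prove the lemmas in the next two sections.

\begin{thm}
\label{mfd}
Let $q_1,\dots,q_s\ge2$ be powers of two with $\bar w_d^{\,q_i-1}\ne0$ for all $i$, and let $k\ge q_1+\dots+q_s$. Every $k$-regular map $M\to\R^m$ satisfies
$$
m\ge\sum_{i=1}^s\mu(q_i,n+d).
$$
If $M$ is closed and $q_1=2$, the inequality is strict.
\end{thm}

\begin{proof}
A $k$-regular map of $M$ is $k'$-regular for $k'\le k$, so assume $k=\sum q_i$. By Theorem~\ref{main} and Lemma~\ref{transfer}, there are centered essential $q_i$-families of weight $\mu(q_i,n+d)$ in $M$ with arbitrarily small sets. Start with the first of them and add the others one at a time by Lemma~\ref{union}. This is possible: if $X$ is the family built so far, then by compactness distinct points of any $x\in X$ are at distance at least some $\delta>0$, and a set of diameter less than $\delta$ meets $x$ at most once. Now apply Lemma~\ref{criterion}.

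If $M$ is closed and $q_1=2$, start instead with the family of Lemma~\ref{closed}, whose weight is $\mu(2,n+d)+1$.
\end{proof}

Taking all $q_i=2$ gives Handel's inequalities.

\begin{cor}
\label{handel}
For even $k\ge2$, every $k$-regular map $M\to\R^m$ satisfies $m\ge\frac k2(n+d+1)$. If $M$ is closed, then $m\ge\frac k2(n+d+1)+1$.
\end{cor}

Discarding the summands equal to $1$ and using~\eqref{pow2} gives the next bound.

\begin{cor}
Let $n+d$ be a power of two, and let $k=q_1+\dots+q_s$ be a sum of powers of two with $\bar w_d^{\,q_i-1}\ne0$ for all $i$. If $s'$ of the summands exceed $1$, then every $k$-regular map $M\to\R^m$ satisfies
$$
m\ge(k-s)(n+d)+s'.
$$
\end{cor}

This implies~\cite[Theorem~11.4]{kar}, which has $1$ in place of $s'$ and says only $m\ge1$ when $s'=0$.

\begin{rem}
\label{false}
Neither bound in Corollary~\ref{handel} can be raised by $1$ for all $M$, as is asserted in~\cite[Theorem~4.4]{kar}. Ren's counterexample~\cite{ren} is the $2$-regular map $S^n\to\R^{n+2}$, $p\mapsto(1,p)$. For every even $k$ equality also holds for the curve $(1,t,\dots,t^{k-1})$ on $\R$, and for the trigonometric monomials of degree at most $k/2$ on $S^1$. The proof in~\cite{kar} takes $n+d$ as the top degree of $\bar w(\alpha)$ on the space of nearby pairs. The correct value is $n+d-1$, and with it the first bound of that proof becomes $m\ge\frac k2(n+d)+1$.
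\end{rem}

\section{Proof of Lemma~\ref{transfer}}
\label{transfer-sec}

We use Thom's theorem~\cite{thom} that every mod $2$ homology class of a polyhedron is the image of the fundamental class of a closed manifold. It implies that for a nonzero class $\theta\in H^j(B)$ on a manifold $B$ there are a closed $j$-manifold $C$ and a smooth map $C\to B$ with $\theta[C]=1$. The idea of cutting out tangent configurations by an Euler class is taken from~\cite{kar-mult} and~\cite[Section~13]{kar}.

Put $N=n+d$. First we find a map $B\to M$, injective on cohomology, over which $\tau$ embeds in $\triv^N$. By the splitting principle we may assume that $\tau=\lambda_1\oplus\dots\oplus\lambda_n$ is a sum of line bundles. Suppose that $\lambda_1\oplus\dots\oplus\lambda_{j-1}$ is already embedded, with complement $\zeta$ of rank $N-j+1$. Over the sphere bundle of $\Hom(\lambda_j,\zeta)$ there is a tautological embedding $\lambda_j\to\zeta$. The mod $2$ Euler class of $\Hom(\lambda_j,\zeta)$ is the component of degree $N-j+1$ of
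$$
w(\zeta)\,\bar w(\lambda_j)=\bar w(\tau)\,w(\lambda_{j+1}\oplus\dots\oplus\lambda_n).
$$
It is zero, since the right side vanishes above degree $d+n-j$. By the Gysin sequence, passing to the sphere bundle is injective on cohomology. After $n$ steps we obtain $B$.

Choose a closed manifold $C$ of dimension $(q-1)d$ and a map $C\to B$ with $\bar w_d^{\,q-1}[C]=1$. Over $C$ we have an orthogonal splitting $\triv^N=\tau\oplus\eta$, with $\rk\eta=d$ and $w_d(\eta)=\bar w_d$.

Let $X$ be the given essential family in $\R^N$. Over $C\times X$ the bundle $\Hom(\alpha_X,\eta)$ has rank $(q-1)d$ and has the section
$$
\sum t_p[p]\longmapsto\pr_\eta\Bigl(\sum t_p\,p\Bigr).
$$
At a zero $(z,x)$ of this section all differences of points of $x$ lie in $\tau_z$, so the projection $\pr_\tau:\R^N\to\tau_z$ is injective on $x$. This is an open condition. Hence it also holds on the zero set $Y$ of a sufficiently close smooth section transverse to zero. The set $Y$ is a closed manifold of dimension $\dim X$.

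Assign to $(z,x)\in Y$ the set $\exp(t\pr_\tau x)\subset M$, the exponential map being taken at the image of $z$ in $M$. For small $t>0$ this is a $q$-family with sets of diameter less than $\delta$, and $\nu_Y$ is induced from $\nu_X$. Letting $t\to0$ shows that the family is centered. Finally,
\begin{align*}
\bar w(\nu_Y)[Y]&=\bigl(\bar w_{\dim X}(\nu_X)\,w_{(q-1)d}(\Hom(\alpha_X,\eta))\bigr)[C\times X]\\
&=\bar w(\nu_X)[X]\cdot w_d(\eta)^{q-1}[C]=1,
\end{align*}
because $\Hom(\alpha_X,\eta)$ restricts to $\eta^{\oplus(q-1)}$ on each $C\times\{x\}$. \qed

\section{Proof of Lemmas~\ref{union} and~\ref{closed}}
\label{union-sec}

In~\cite[Section~5]{kar} collisions are controlled by taking sets of very different sizes and passing to a subbundle, at the cost of one dimension for each added set. We have kept the different sizes, but we resolve the collisions by a real blow-up, as is done in the theory of multiple points~\cite{ronga,klei}.

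\begin{lem}
\label{blowup}
Let $X$ be a $k$-family and $Y$ a $q$-family in $M$, with $|x\cap y|\le1$ for all $x\in X$, $y\in Y$. Put $\theta=\bar w(\nu_X)\times\bar w(\nu_Y)$, and let $\Delta\in H^n(M\times M)$ be dual to the diagonal. Then $M$ has a $(k+q)$-family $Z$ of dimension $\dim X+\dim Y$ such that
\begin{equation}
\label{correction}
\bar w(\nu_Z)[Z]=\theta[X\times Y]+\bigl(\theta\cdot g_X^*\bar w(\tau)\cdot(g_X\times g_Y)^*\Delta\bigr)[\hat X\times\hat Y].
\end{equation}
\end{lem}

\begin{proof}
Small perturbations preserve the hypothesis and the right side of~\eqref{correction}. So we may take both families smooth. After moving $Y$ by a generic diffeomorphism of $M$ close to the identity, we may also assume that $g_X\times g_Y$ is transverse to the diagonal. The preimage of the diagonal then projects diffeomorphically onto the submanifold
$$
D=\{(x,y):x\cap y\ne\emptyset\}\subset X\times Y
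$$
of codimension $n$.

\emph{The family.} By compactness, for small $\varepsilon>0$ each $(x,y)$ has at most one pair $p\in x$, $p'\in y$ at distance less than $3\varepsilon$. On the neighborhood $U$ of $D$ where such a pair exists, write
$$
p=\exp_o(u),\qquad p'=\exp_o(-u),
$$
where $o$ is the midpoint of the pair and $u\in\tau_o$. The section $u$ of $o^*\tau$ vanishes transversally along $D$. Let $Z$ be the blow-up of $X\times Y$ along $D$; that is, replace $U$ by the set of triples $(x,y,L)$, where $L\subset\tau_o$ is a one-dimensional subspace containing $u$. The lines $L$ form a line bundle $\lambda$. Its section $u$ vanishes transversally along the hypersurface $E\subset Z$ lying over $D$, which is the projectivization of $\tau|_D$. So the class $e\in H^1(Z)$ dual to $E$ restricts to $w_1(\lambda)$ on $E$.

Assign to a point of $Z$ the set $x\cup y$, with one change: where $|u|\le\varepsilon$, replace $p,p'$ by
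$$
p_\pm=\exp_o(\pm v),\qquad v\in L,\quad |v|=\varepsilon.
$$
The two new points are within $2\varepsilon$ of both $p$ and $p'$, so they differ from all the other points of $x$ and $y$. Nothing changes when $|u|=\varepsilon$. Thus $Z$ is a $(k+q)$-family.

\emph{Its bundle.} Define $h:\nu_X\oplus\nu_Y\to\nu_Z$ to be the identity on the points that were not replaced. Where $|u|\le\varepsilon$, write $u=tv$ and put
$$
h([p]+[p'])=[p_+]+[p_-],\qquad h([p]-[p'])=t\,([p_+]-[p_-]).
$$
This does not depend on the sign of $v$, and is the identity when $|u|=\varepsilon$. The determinant of $h$ vanishes only along $E$, and does so transversally. There the kernel is spanned by $[p]-[p']$, which does not lie in $\nu_X\oplus\alpha_Y$. So $h$ embeds $\nu_X\oplus\alpha_Y$ in $\nu_Z$. The trivial summand of $\nu_Y$ gives a section of the quotient line bundle that vanishes transversally along $E$ and nowhere else. Hence $w(\nu_Z)=w(\nu_X)w(\nu_Y)(1+e)$, or
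$$
\bar w(\nu_Z)=\theta+\theta\,e\,(1+e)^{-1}.
$$

\emph{The number.} The map $Z\to X\times Y$ has degree one mod $2$, so the first summand contributes $\theta[X\times Y]$. The second contributes $(\theta\,\bar w(\lambda))[E]$. On $E$ we have $\bar w(\lambda)=\bar w(\tau)\,w(\tau/\lambda)$. The bundle $\tau/\lambda$ has rank $n-1$, and its top class takes the value $1$ on each fiber $\R P^{n-1}$ of $E\to D$. Integration along the fibers therefore gives
$$
(\theta\,\bar w(\lambda))[E]=(\theta\,\bar w(\tau))[D],
$$
which is the last term of~\eqref{correction}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{union}]
The first term on the right of~\eqref{correction} is $1$. Since $Y$ is centered, the class in the second term is induced from $\hat X\times Y$. The covering $\hat X\times\hat Y\to\hat X\times Y$ has an even number $q$ of sheets, so this term is $0$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{closed}]
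By Thom's theorem there is a map $X\to M$ of a closed $d$-manifold with $\bar w_d[X]=1$. Apply Lemma~\ref{blowup} to the $1$-families $X$ and $Y=M$. Here $\theta=1$ and $\dim(X\times Y)=n+d>0$, so the first term on the right of~\eqref{correction} is $0$. The preimage of the diagonal is the graph of $X\to M$, so the second term is $\bar w(\tau)[X]=1$.
\end{proof}

\end{document}
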